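\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\e{\varepsilon}
\def\la{\lambda}
\def\hl{\hat\lambda}

\begin{document}
\title[Extremality thresholds for the Potts model]{Sharp extremality thresholds and the number of extremal Gibbs measures for the Potts model on a Cayley tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ferromagnetic $q$-state Potts model on the Cayley tree of order $k$ has up to $2^q-1$ translation-invariant splitting Gibbs measures (TISGMs). For $k=2$, K\"ulske and Rozikov found temperatures at which at least $2^{q-1}+q$ of them are extremal. For all $k$ and $q$ we determine exactly the temperatures at which $2^q-1$ of them are extremal. For fixed $k$ and $q\to\infty$ we show that the largest number of extremal TISGMs is $2^q(1-e^{-(C_k+o(1))q/\log^2q})$, with an explicit $C_k$. The proofs rest on two threshold results. The Kesten--Stigum bound is exact for the upper branch of measures favouring two colours. For large $q$ we locate the threshold of every TISGM to second order; for the free measure it is $k\la=1+(\varkappa+o(1))\log k/\log q$, where $\varkappa$ is given by a Bessel integral.
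\end{abstract}
\maketitle

\section{Introduction}

The translation-invariant splitting Gibbs measures (TISGMs) of the ferromagnetic $q$-state Potts model on the Cayley tree of order $k$ were classified in \cite{KRK}. Apart from the free measure, each of them favours a set of $m$ colours, $1\le m<q$. A given set is favoured by at most two TISGMs, and we call the one with the stronger preference \emph{upper}. At low temperature there are $2^q-1$ TISGMs in all. We ask how many of them are extremal in the set of all Gibbs measures.

Extremality is equivalent to the impossibility of reconstructing the spin at the root from distant spins \cite{Mo2}. If $\la$ is the second eigenvalue of the transition matrix, the Kesten--Stigum condition $k\la^2>1$ implies non-extremality \cite{KS}. Most is known about the free measure. For it the condition is not necessary when $q\ge5$ \cite{Sly}. It is necessary for $q=3$ and large $k$ \cite{Sly}, and recent preprints establish this for $q=3,4$ and all $k$ \cite{O3,O4}. For fixed $k$ and $q\to\infty$ the threshold tends to $k\la=1$ \cite{Mo1} (see also \cite{Lee}), and the bounds of Gu and Polyanskiy \cite{GP} give extremality up to $k\la=1+(1+o(1))\log k/\log q$.

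Among the other TISGMs, the $q$ upper measures with $m=1$ are always extremal \cite{Ga}. For $k=2$, K\"ulske and Rozikov \cite{KR} gave conditions for extremality and for non-extremality of the remaining ones, with gaps in between. They deduced that at least $2^{q-1}+q$ TISGMs are extremal on some temperature interval. Regions of (non-)extremality for $k=3$ were found in \cite{RKK,Ma}. The count $2^{q-1}+q$ is the one recorded in the survey \cite{Ro}, and we know of no better one. The extremal decomposition of a non-extremal TISGM has no atoms \cite{JL}.

We replace this count by optimal ones. For all $k$ and $q$ we find the exact set of temperatures at which there are $2^q-1$ extremal TISGMs (Theorem \ref{tall}). It is non-empty for $q\le2\sqrt k+2$ and empty for $q\ge2\sqrt k+6$. As $q\to\infty$, the largest proportion of extremal TISGMs tends to one uniformly in $k$, and for fixed $k$ we find the exact exponential rate (Theorem \ref{tcount}).

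These results follow from two threshold theorems. First, an upper measure with $m=2$ is extremal if and only if $k\la^2\le1$ (Theorem \ref{t2}). This settles all non-free TISGMs for $q=3$ on every Cayley tree. Second, for fixed $k$ and large $q$ we locate the threshold of every TISGM up to the second term of its expansion (Theorems \ref{tne} and \ref{te}). For $m\ge2$ and for the free measure it is
\[
k\la=1+(\varkappa+o(1))\frac{\log k}{\log q},
\]
with $\varkappa$ defined in \eqref{bessel}. This appears to be new even for the free measure. We do not obtain the exact threshold of every TISGM at fixed $q$. The first upper measure left open is $q=4$, $m=3$.

The paper is organized as follows. Section 2 recalls the TISGMs and the known criteria. Section 3 sets up the recursion for the posterior at the root and relates it to the fuzzy chain of \cite{KR}. Section 4 treats non-extremality. As in \cite{Mo1,MP}, we look for monochromatic subtrees that branch often enough. We detect them by a capped version of the recursion of Derrida and Retaux \cite{DR}, where a continuum equation similar to ours also appears. Section 5 treats extremality and contains the main results. There we use the symmetric entropy of Formentin and K\"ulske \cite{FK} for $m=2$. For large $q$ we combine entropy contraction, in the spirit of \cite{GP}, with a scaling limit of the posterior.

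\section{Preliminaries}

{\it Potts model.} Let $k\ge2$ and $q\ge3$. On the Cayley tree in which every vertex has $k+1$ neighbours, consider spins in $\Phi=\{1,\dots,q\}$ with Hamiltonian $-J\sum_{\langle u,v\rangle}\delta_{\sigma(u)\sigma(v)}$, $J>0$. Put
\[
\theta=e^{J\beta},\qquad t=\theta-1,\qquad \theta_c=1+\frac q{k-1}.
\]

{\it Translation-invariant SGMs.} By \cite{KRK} (see also \cite[Section 2]{KR}), a non-free TISGM has a boundary law equal to $z\ne1$ on a set $A\subset\Phi$ and to $1$ on $B=\Phi\setminus A$. Here $1\le m=|A|<q$ and
\[
z=f_m(z)=\left(\frac{(t+m)z+q-m}{mz+q-m+t}\right)^k .
\]
Exchanging $A$ and $B$ if necessary, we assume $z=x^k$ with $x>1$. The equation becomes
\begin{equation}\label{tm}
t=t_m(x):=\frac{mx^k+q-m}{x+x^2+\dots+x^{k-1}} .
\end{equation}
The non-free TISGMs correspond bijectively to the pairs $(A,x)$ with $x>1$ solving \eqref{tm}.

By Descartes' rule, \eqref{tm} has at most two positive roots, so $t_m$ first decreases and then increases on $(0,\infty)$. We have $t_m(1)=\theta_c-1$, the sign of $t_m'(1)$ is that of $2m-q$, and $t_m(x)$ increases with $m$ for $x>1$. A TISGM is \emph{upper} if $x$ is the largest root, and \emph{inner} otherwise. Set
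\[
\theta_m=1+\min_{x\ge1}t_m(x),\qquad \bar\theta=\theta_{\lfloor q/2\rfloor}.
\]
For $\theta>\theta_c$ there is exactly one TISGM for each $A$. Inner measures exist exactly for $m<q/2$ and $\theta_m<\theta<\theta_c$. Hence there are $2^q-1$ TISGMs if $\bar\theta<\theta\ne\theta_c$, fewer if $\theta=\theta_c$, and at most $2^q-1-\binom q{\lfloor q/2\rfloor}$ if $\theta\le\bar\theta$. Since $x^j+x^{k-j}\le1+x^k$,
\begin{equation}\label{bar}
\frac{q-1}{k-1}\le\bar\theta-1\le\frac q{k-1}.
\end{equation}

{\it Transition matrices.} Let $\nu$ be the probability vector proportional to the boundary law. The transition matrix has the form
\begin{equation}\label{P}
P_{ij}=\la_i\delta_{ij}+(1-\la_i)\nu_j ,
\end{equation}
and it is reversible for $\pi_i\propto\nu_i/(1-\la_i)$. Here $\la_i=a$ on $A$ and $\la_i=b$ on $B$. With $\Sigma(x)=\sum_{j=1}^{k-1}x^{-j}$, equation \eqref{tm} gives
\begin{equation}\label{ab}
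a=\frac t{t+m+(q-m)x^{-k}}=\frac1{1+\Sigma(x)},\qquad b=\frac1{1+x+\dots+x^{k-1}} .
\end{equation}
Thus $a$ increases with $x$, $kb<1<ka$, and $\pi$ is proportional to $x^{k+1}$ on $A$ and to $1$ on $B$. The free measure has the form \eqref{P} with uniform $\nu$. For it we put $A=\Phi$, $m=q$ and $a=t/(t+q)$.

Let $x_*>1$ be the solution of $\Sigma(x_*)=\sqrt k-1$, so that $ka^2=1$ at $x=x_*$. Since $\Sigma(x)\ge(k-1)x^{-k/2}$, we have $x_*^k\ge(\sqrt k+1)^2$. Define
\begin{equation}\label{star}
\theta_*=1+\min_{x\ge x_*}t_2(x).
\end{equation}

{\it Known criteria.} A TISGM is extremal if and only if its chain on the rooted $k$-ary tree is not reconstructible \cite{Mo2}, \cite[Section 5]{KR}. We use two further results.

(KS) If $P$ has an eigenvalue $\la\ne1$ with $k\la^2>1$, the measure is not extremal \cite{KS}.

(MSW) If $\kappa$ is the largest total variation distance between two rows of $P$ and $k\kappa\,t/(t+2)<1$, the measure is extremal \cite[Theorems 8.1 and 9.3]{MSW}, \cite[Section 5]{KR}.

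Every row of $P$ dominates $(1-a)\nu$, so $\kappa\le a$. Hence a TISGM is extremal if
\begin{equation}\label{msw}
ka\,\frac t{t+2}<1 .
\end{equation}

\section{Fixed points and the fuzzy transformation}

Let $P$ be any matrix of the form \eqref{P} on a finite set, with $0<\la_i<1$ and $\nu_j>0$. Let $R=(R_i)$ be a non-negative random vector with $\sum_i\pi_iR_i=1$ and $\E R_i=1$. Write $R'=PR$, let $R^{(1)},\dots,R^{(k)}$ be independent copies of $R'$, and put
\[
\Pi_i=\prod_{w=1}^kR^{(w)}_i,\qquad Z=\sum_i\pi_i\Pi_i .
\]
We call $R$ a \emph{fixed point} for $P$ if for all bounded measurable $g$
\begin{equation}\label{fp}
\E g(R)=\E\big[Z\,g(\Pi/Z)\big].
\end{equation}
The entries of $R'$, and hence those of a fixed point, are bounded away from $0$ and $\infty$.

For the stationary chain on the $k$-ary tree, the posterior of the root given level $n$, divided by $\pi$, converges as a backward martingale. By Bayes' formula its limit is a fixed point. So the chain is not reconstructible if the only fixed point is the \emph{trivial} one, $R\equiv1$.

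\begin{lemma}\label{ltv}
Let $R$ be a fixed point and $\la_+=\max_i\la_i$.
\begin{itemize}
\item[(i)] $\la_+^2\,\E|R_i-1|\le2(k\la_+-1)^+$ for all $i$.
\item[(ii)] If $\la_i=\la_j<1/k$, then $R_i=R_j$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Delta_{ij}=\frac12\E|R_i-R_j|$ and $\Delta=\max\Delta_{ij}$, and define $\Delta'_{ij}$ likewise from $R'$. By \eqref{fp}, $\Delta_{ij}=\frac12\E|\Pi_i-\Pi_j|$. This is the total variation distance of two product measures, so $\Delta_{ij}\le1-(1-\Delta'_{ij})^k$.

Every row of $P$ dominates $(1-\la_+)\nu$, whence $\Delta'_{ij}\le\la_+\Delta$. Therefore $\Delta\le k\la_+\Delta-(\la_+\Delta)^2$. As $\E|R_i-1|\le2\Delta$, this proves (i). In (ii) we have $\Delta'_{ij}=\la_i\Delta_{ij}$, so $\Delta_{ij}\le k\la_i\Delta_{ij}$.
\end{proof}

Recording only whether a spin lies in $A$ or in $B$ maps a non-free TISGM to the fuzzy chain of \cite{KR}. Its matrix $\hat P$ has entries $\hat P_{AB}=(1-a)\nu(B)$ and $\hat P_{BA}=(1-b)\nu(A)$. It is of the form \eqref{P}, with $(\pi(A),\pi(B))$ in place of $\nu$ and with both $\la_i$ equal to
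\[
\hl=a\,\nu(B)+b\,\nu(A).
\]
If the fuzzy chain is reconstructible, so is the original one.

\begin{lemma}\label{lf}
Consider a non-free TISGM.
\begin{itemize}
\item[(i)] Every fixed point is constant on $B$. If $m=1$, it is a fixed point for $\hat P$.
\item[(ii)] For an upper measure, $k\hl\le1$, $\nu(B)\le\nu(A)$ and $\pi(B)\le\pi(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $kb<1$ and Lemma \ref{ltv}(ii).

At a solution of $z=f_m(z)$ we have $f_m'(z)=k(\hat P_{AA}-\hat P_{BA})=k\hl$. Since $f_m$ is bounded, this derivative is at most $1$ at the largest solution. By \eqref{ab} and $x^j+x^{k-1-j}\le1+x^{k-1}$ we have $a+b\ge2/k$. As $a>b$, the inequality $k\hl\le1$ forces $\nu(B)\le\nu(A)$. Finally, $\pi(B)/\pi(A)=\nu(B)/(x\nu(A))$.
\end{proof}

In particular, Lemma \ref{ltv}(i) applied to $\hat P$ recovers the extremality of the upper measures with $m=1$.

We attach two numbers to each TISGM. The second largest eigenvalue of $P$ is
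\[
\la=a\quad(2\le m\le q),\qquad \la=\hl\quad(m=1).
\]
We put $\ell=\frac1k\log q$ if $m=1$ and $\pi(A)>\frac12$, and $\ell=\log q$ in all other cases.

\begin{lemma}\label{lsize}
Fix $k$. Every sequence of TISGMs with $q\to\infty$ and $1<k\la\le\sqrt k$ has a subsequence of one of the following types.
\begin{itemize}
\item[(I)] $\ell=\log q$, $\pi_i\asymp\nu_i\asymp1/q$ uniformly in $i$, and $0\le a-\la=O(1/q)$.
\item[(II)] $m=1$, $\ell=\frac1k\log q$ and $\pi(B)\asymp e^{-\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
Free measures, and measures with bounded $x$, are of type (I). If $2\le m<q$, then $x\le x_*$. It remains to consider $m=1$ and $x\to\infty$. Then $a\to1$ and $b\to0$, so $\nu(B)=\la+o(1)$ stays away from $0$ and $1$. Hence $x^k\asymp q$ and $\pi(B)\asymp1/x$.
\end{proof}

\section{Conditions for non-extremality}

Let $J_1$ be the Bessel function of order one. Define $\varkappa$ as the infimum of all $c>0$ such that
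\begin{equation}\label{bessel}
\int_0^ce^{u\cos\alpha}J_1(u\sin\alpha)\,\frac{du}u=\cot\frac\alpha2\qquad\text{for some }\alpha\in(0,\pi).
\end{equation}
We show below that $1\le\varkappa\le3$. Numerically $\varkappa\approx2.54$; this value is not used.

\begin{thm}\label{tne}
Fix $k\ge2$ and $c>\varkappa$. For all sufficiently large $q$, every TISGM with $k\la\ge1+c\log k/\ell$ is non-extremal.
\end{thm}

For an integrable $f\ge0$ on $(0,1)$ put
\[
F(s)=\int_s^1f,\quad p=F(0),\quad F_2(s)=\iint_{u+v>s}f(u)f(v)\,du\,dv,\quad \mathcal T_cf=(c-2p)F+F_2 .
\]

\begin{lemma}\label{lk}
\begin{itemize}
\item[(i)] If $c>0$, $p>0$ and $f\le\mathcal T_cf$ almost everywhere, then $c\ge\varkappa$.
\item[(ii)] We have $1\le\varkappa\le3$. For each $c>\varkappa$ there is a continuous $f>0$ with $f<\mathcal T_cf$ on $[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
The equation $f=\mathcal T_cf$ is equivalent to
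\[
f(0)=p(c-p),\qquad f'=(2p-c)f-f*f,\qquad p=\int_0^1f .
\]
For given $p$, the first two equations determine $f$ uniquely by Gronwall's lemma. A non-zero solution $f\ge0$ therefore has $f(0)>0$, so $p=c\cos^2(\alpha/2)$ with $\alpha\in(0,\pi)$. The Laplace transform of $\omega J_1(\omega s)/s$ is $\sqrt{\zeta^2+\omega^2}-\zeta$, and this gives
\begin{equation}\label{fB}
f(s)=\frac{c\sin\alpha}{2s}\,e^{cs\cos\alpha}J_1(cs\sin\alpha).
\end{equation}
The condition $p=\int_0^1f$ is then \eqref{bessel}. Conversely, if \eqref{bessel} holds with $c<3.8$, then \eqref{fB} is a solution. It is positive on $[0,1]$ because $J_1>0$ on $(0,3.8]$.

(i) Fix $n\ge\max(p,c)$. For a measure $\rho$ of mass $n$ on $[0,1]$ with tail $F(s)=\rho((s,1])$, set
\[
Q(s)=cF(s)+(\rho*\rho)((s,2]),\qquad \mathcal MF(s)=\int_0^{1-s}e^{-2nu}Q(s+u)\,du .
\]
The function $\mathcal MF$ is non-increasing, vanishes at $1$ and is at most $n$, so it is again such a tail. The map $\mathcal M$ preserves the pointwise order.

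For $\rho=f\,ds+(n-p)\delta_0$ we have $Q=2nF+\mathcal T_cf$. The hypothesis therefore gives $F\le\mathcal MF$. The iterates of $F$ increase and are uniformly Lipschitz, so they converge to a non-zero fixed point of $\mathcal M$. Its density solves $f=\mathcal T_cf$. Hence $c$ satisfies \eqref{bessel}.

(ii) For $f\equiv2$ we have $\mathcal T_3f=2+2s(1-s)\ge f$, so $\varkappa\le3$. Integrating $f=\mathcal T_cf$ and using $\int_0^1F_2\le2p\int_0^1F$ gives $p\le cp$, so $\varkappa\ge1$.

Given $c>\varkappa$, choose $c_0<\min(c,3.8)$ satisfying \eqref{bessel}, with positive solution $f$. Then
\[
\mathcal T_c\big((1+\delta)f\big)-(1+\delta)f=(1+\delta)\big[(c-c_0-2\delta p)F+\delta F_2\big].
\]
This is positive on $[0,1]$ for small $\delta>0$.
\end{proof}

\begin{pro}\label{prec}
Let $c>\varkappa$ and $K\ge1$, and let $L\ge L_0(k,c,K)$. Suppose that a transition matrix on at least two states has a state $i$ with
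\[
kP_{ii}\ge1+\frac{c\log k}L,\qquad P_{ji}\le Ke^{-L}\quad(j\ne i).
\]
Then the chain on the $k$-ary tree is reconstructible.
\end{pro}

\begin{proof}
Choose $c'\in(\varkappa,c)$, $s>k$ and $\delta>0$ with $c'\log s<(1-\delta)c\log k$. Put $N=\lfloor(1-\delta)L/\log s\rfloor$. For large $L$ we have $P_{ii}\ge\la_0:=(1+c'/N)/k$. Given the spins on level $n$, define
\[
Y_v=N\,\mathbf 1\{\sigma(v)=i\}\ \text{ on level }n,\qquad
Y_v=\min\Big(N,\sum_{w\text{ child of }v}(Y_w-1)^+\Big)\ \text{ above it}.
\]
We show that the event $\{Y_o>0\}$ at the root $o$ distinguishes $i$ from the other states, uniformly in $n$.

{\it Case} $\sigma(o)=i$. Take $f$ from Lemma \ref{lk}(ii) for $c'$, and put $\omega=2k/(k-1)$. Let $\xi\in\{0,\dots,N\}$ satisfy $\mathbb P(\xi>j)=\frac\omega NF(j/N)$. Let $\xi_1,\dots,\xi_k$ be independent, each distributed as $(\xi-1)^+$ with probability $\la_0$ and equal to $0$ otherwise. Then $\mathbb P(\xi_w>j)=\frac{\la_0\omega}NF(\frac{j+1}N)$.

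We split according to whether one, two or more of the $\xi_w$ are non-zero. Uniformly in $0\le j<N$, and with $u=j/N$, this gives
\begin{align*}
\mathbb P\Big(\sum_w\xi_w>j\Big)
&=\frac\omega N\Big[\Big(1+\frac{c'}N\Big)\Big(F(u)-\frac{f(u)}N\Big)-\frac{2pF(u)}N+\frac{F_2(u)}N+o\Big(\frac1N\Big)\Big]\\
&=\mathbb P(\xi>j)+\frac\omega{N^2}\big[\mathcal T_{c'}f(u)-f(u)+o(1)\big].
\end{align*}
For large $N$ this is at least $\mathbb P(\xi>j)$. By induction on $n$, the variable $Y_o$ stochastically dominates $\xi$. Thus $\mathbb P(Y_o>0\mid\sigma(o)=i)\ge\omega p/N$.

{\it Case} $\sigma(o)\ne i$. Put $u_n=\max_{j\ne i}\E[s^{Y_o}\mid\sigma(o)=j]-1$. Then $u_0=0$. Since $s^{(Y-1)^+}-1\le(s^Y-1)/s$ and $s^N\le e^{(1-\delta)L}$,
\[
u_{n+1}\le\big(1+u_n/s+Ke^{-\delta L}\big)^k-1 .
\]
As $k<s$, it follows for large $L$ that $u_n\le Ce^{-\delta L}$ for all $n$, with $C$ independent of $L$. So for $j\ne i$ we get $\mathbb P(Y_o>0\mid\sigma(o)=j)\le Ce^{-\delta L}/(s-1)$, which is $o(1/N)$.
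\end{proof}

\begin{proof}[Proof of Theorem \ref{tne}]
Suppose there are counterexamples with $q\to\infty$. By (KS) they satisfy $k\la\le\sqrt k$, so Lemma \ref{lsize} applies. For type (I), apply Proposition \ref{prec} to $P$ with $i\in A$ and $L=\ell$, using $P_{ii}\ge a\ge\la$ and $P_{ji}\le\nu_i$. For type (II), apply it to $\hat P$ with $i=B$ and $L=\ell$, using $\hat P_{BB}\ge\hl$ and $\hat P_{AB}\le\pi(B)$. In both cases the measure is not extremal, a contradiction.
\end{proof}

\section{Conditions for extremality}

\subsection{Main results of this section}

\begin{thm}\label{t2}
Let $k\ge2$ and $q\ge3$. An upper TISGM with $m=2$ is extremal if and only if $ka^2\le1$, that is, if and only if $x\le x_*$.
\end{thm}

The next theorem matches Theorem \ref{tne}.

\begin{thm}\label{te}
Fix $k\ge2$ and $c<\varkappa$. For all sufficiently large $q$, every TISGM with $k\la\le1+c\log k/\ell$ is extremal.
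\end{thm}

\begin{thm}\label{tall}
Let $k\ge2$ and $q\ge3$. There are $2^q-1$ extremal TISGMs if and only if
\[
\bar\theta<\theta\le\theta_*,\qquad\theta\ne\theta_c .
\]
Such $\theta$ exist if $q\le2\sqrt k+2$, and do not exist if $q\ge2\sqrt k+6$.
\end{thm}

\begin{thm}\label{tcount}
\begin{itemize}
\item[(a)] There is an absolute constant $c_0>0$ such that, for all $k\ge2$ and $q\ge3$, at least $2^q(1-e^{-c_0q/\log^2q})$ TISGMs are extremal on some interval $(\theta_c,\theta_c+\e)$.
\item[(b)] Let $\mathcal N(k,q)$ be the maximum over $\theta$ of the number of extremal TISGMs. For fixed $k$ and $q\to\infty$,
\[
\mathcal N(k,q)=2^q\Big(1-e^{-(C_k+o(1))q/\log^2q}\Big),\qquad C_k=\frac1{18}\Big(\frac{k+1}{k-1}\,\varkappa\log k\Big)^2 .
\]
This asymptotic value is attained on an interval $(\theta_c,\theta_c+\e)$.
\end{itemize}
\end{thm}

For $q=3$ we have $\theta_*>\theta_c$, so all inner measures fall under Theorem \ref{tall}. With Theorem \ref{t2} this gives the following.

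\begin{cor}\label{c3}
Let $q=3$ and $k\ge2$. All TISGMs with $m=1$ are extremal. Those with $m=2$ are extremal if and only if $\theta\le\theta_*$.
\end{cor}

\begin{rk}
Together with the result of \cite{O3} on the free measure, Corollary \ref{c3} shows that for $q=3$ a TISGM is extremal exactly when $k\la^2\le1$.

For $k=2$ we have $x_*=1+\sqrt2$, and $\theta_*=5+(\sqrt2-1)q$ when $q\le13$. The set in Theorem \ref{tall} is then non-empty exactly for $q\le6$. Theorem \ref{t2} closes the gaps $6.053<\theta<6.243$ for $q=3$ and $7<\theta<7.485$ for $q=6$ left in \cite{KR}.
\end{rk}

\subsection{Proof of Theorem \ref{t2}}

If $ka^2>1$, then (KS) applies. Assume $ka^2\le1$, let $A=\{1,2\}$, and let $R$ be a fixed point. Put $\mathcal S(R)=\sum_i\pi_i(R_i-1)\log R_i$. By \eqref{fp} and $\sum_i\pi_i(\Pi_i-Z)=0$ we obtain the identity behind the method of \cite{FK}:
\[
\E\,\mathcal S(R)=\sum_{w=1}^k\sum_i\pi_i\,\E\big[(\Pi_i-Z)\log R_i^{(w)}\big]=k\,\E\,\mathcal S(PR).
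\]
It therefore suffices to show that $k\mathcal S(PR)<\mathcal S(R)$ whenever $R$ is not the constant vector $1$.

Put $r=\pi(B)/\pi(A)$. By Lemma \ref{lf}(i) we may write
\[
R_1=1+y+v,\qquad R_2=1+y-v,\qquad R_j=1-y/r\quad(j\in B),
\]
where $-1<y<r$ and $|v|<u:=1+y$. The matrix $P$ maps $(v,y)$ to $(av,\hl y)$. From $\xi\log(1+\xi)=\int_0^1\xi^2(1+s\xi)^{-1}ds$ we get $\mathcal S(R)=\pi(A)\int_0^1s^{-2}G(sv,sy)\,ds$, where
\[
G(v,y)=\frac{v^2}{u(u^2-v^2)}+H(y),\qquad H(y)=\frac{y^2}{1+y}+\frac{y^2}{r-y}=\frac{(1+r)y^2}{(1+y)(r-y)} .
\]
So it is enough to prove
\begin{equation}\label{G}
k\,G(av,\hl y)<G(v,y)\qquad\text{for }(v,y)\ne(0,0).
\end{equation}

By Lemma \ref{lf}(ii), $r\le1$ and $ka\,\nu(B)\le k\hl\le1$. The two expressions for $\hat P_{AB}$ give
\begin{equation}\label{r}
(1-\hl)\frac r{1+r}=(1-a)\nu(B),\qquad\text{hence}\qquad ka^2(1-\hl)\frac r{1+r}\le a(1-a).
\end{equation}
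Write $u'=1+\hl y$.

{\it Case} $y\le0$. Here $u'\ge u$ and $ka^2\le1$. So the first term of $G$ satisfies the required inequality, strictly if $v\ne0$. By convexity, $kH(\hl y)\le k\hl H(y)\le H(y)$, and the first inequality is strict if $y\neq0$.

{\it Case} $y>0$. As $r\le1$, the product $(1+y)(r-y)$ decreases for $y\ge0$. Therefore
\begin{equation}\label{gain}
H(y)-kH(\hl y)\ge(1-k\hl^2)H(y)\ge(1-\hl)H(y).
\end{equation}
Put $w=u/u'=1+(1-\hl)y/u'$. The expression $u'(1-aw)=1-a-(a-\hl)y$ is affine in $y$. By \eqref{r} it equals $(1+r)(1-a)\nu(A)\ge0$ at $y=r$. Hence
\begin{equation}\label{aw}
1-aw\ge\frac{(1-a)(r-y)}{u'r}>0 .
\end{equation}

With $\zeta=v^2/(u^2-v^2)$, the first terms of $G$ contribute to $kG(av,\hl y)-G(v,y)$ the amount
\[
W=\frac1u\left[\frac{ka^2w^3\zeta}{1+(1-a^2w^2)\zeta}-\zeta\right]
\le\frac{\big((\sqrt k\,a\,w^{3/2}-1)^+\big)^2}{u(1-a^2w^2)}
\le\frac{ka^2(w^{3/2}-1)^2}{u(1-a^2w^2)} .
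\]
In the first step we maximized over $\zeta\ge0$, and in the second we used $\sqrt k\,a\le1$. The Cauchy--Schwarz inequality applied to $\frac32\int_1^w\sqrt s\,ds$ gives $(w^{3/2}-1)^2\le\frac98(w-1)^2(w+1)$. Now \eqref{aw}, \eqref{r}, $u'\ge1$ and $aw<1$ yield
\[
W\le\frac98\cdot\frac{ka^2(1-\hl)r}{(1-a)(1+r)}\cdot\frac{1+w}{1+aw}\,(1-\hl)H(y)
\le\frac9{16}(1+a)(1-\hl)H(y).
\]
Since $a\le1/\sqrt2<7/9$, we have $W<(1-\hl)H(y)$. With \eqref{gain} this proves \eqref{G}. \qed

\subsection{Proof of Theorem \ref{te}}

We use the convex functions
\[
d(r)=\frac{(r-1)^2}{r+1},\qquad\psi(r)=r\log r-r+1 .
\]
A comparison of second derivatives in $r$ shows that, for $r\ge0$ and $0\le\gamma\le1$,
\begin{equation}\label{psi}
\psi(1+\gamma(r-1))\le\gamma\psi(r)-\tfrac12\gamma(1-\gamma)d(r).
\end{equation}
By \eqref{fp}, every fixed point satisfies
\begin{equation}\label{ent}
\E\psi(R_i)=k\,\E\psi(R'_i)-\E[\Pi_i\log Z].
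\end{equation}

\begin{pro}\label{pext}
Let $0<c<\varkappa$ and $K\ge1$, and let $L\ge L_0(k,c,K)$. Suppose that a matrix of the form \eqref{P} satisfies
\[
\pi_i\ge e^{-L},\qquad 1-\frac KL\le k\la_i\le1+\frac{c\log k}L\qquad\text{for all }i .
\]
Then its only fixed point is the trivial one.
\end{pro}

\begin{proof}
Suppose there are such matrices with non-trivial fixed points along a sequence $L\to\infty$. Put $\e=1/L$. The constants $C$ below depend only on $k,c,K$ and, in Step 4, on a test function. Define
\begin{gather*}
X_i=R'_i-1,\qquad \tilde R_i=1+\la_i(R_i-1),\qquad U=\sum_j\pi_j|R_j-1|\le2,\\
\tau=\max_i\E|R_i-1|,\qquad D=\max_i\E\,d(R_i)>0 ,
\end{gather*}
and let $X^{(w)}=R^{(w)}-1$. Lemma \ref{ltv}(i) gives $D\le\tau\le C\e$. By convexity, $\E|X_i|\le\tau$ and $\E\,d(R'_i)\le D$.

Since $\nu_j\propto\pi_j(1-\la_j)$, we have $\nu_j=\pi_j(1+O(\e))$. Hence, for large $L$,
\begin{equation}\label{pert}
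|R'_i-\tilde R_i|=(1-\la_i)\Big|\sum_j(\nu_j-\pi_j)(R_j-1)\Big|\le C\e U,\qquad R'_i,\ \tilde R_i\ge\tfrac13 .
\end{equation}
By Cauchy--Schwarz, $U^2\le2\sum_j\pi_jd(R_j)$. Distinguishing $R_i\le2$ from $R_i>2$ gives $U|R_i-1|\le U^2+6d(R_i)$. So for any $g$ with $|g'(r)|\le\omega|r-1|$ on $[\frac13,\infty)$,
\begin{equation}\label{pert2}
|\E g(R'_i)-\E g(\tilde R_i)|\le C\omega\e\,\E\big[U(|R_i-1|+U)\big]\le C\omega\e D .
\end{equation}

{\it Step 1: the normalization.} We claim that
\begin{equation}\label{Z}
\E|Z-1|\le C\tau^2,\qquad\E[\Pi_i(\log Z)^-]\le C\tau^2 .
\end{equation}
The first bound follows on expanding $\Pi_j=\prod_w(1+X_j^{(w)})$, because $\sum_j\pi_jX_j=0$.

For the second, $Z\ge3^{-k}$ gives $(\log Z)^-\le C(1-Z)^+$. Also
\[
\Pi_j\ge\Big(1+\sum_w(X_j^{(w)})^+\Big)\Big(1-\sum_w(X_j^{(w)})^-\Big),
\]
so that $1-Z\le\sum_{w\ne w'}\sum_j\pi_j(X_j^{(w)})^+(X_j^{(w')})^-$. By independence,
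\[
\E[\Pi_i(1-Z)^+]\le k^2\sum_j\pi_j\,\E[R'_iX_j^+]\,\E[R'_iX_j^-].
\]
Write $R'_i=1+X_i$. Since $X_j^-\le1$, we have $\E[R'_iX_j^-]\le2\tau$. Since $\sum_j\pi_jX_j^+\le1$, we have $\sum_j\pi_j\E[R'_iX_j^+]\le2\tau$. This proves \eqref{Z}.

{\it Step 2: the bound $\tau^2\le C\e D$.} Choose $i$ with $\E|R_i-1|=\tau$, and drop the index from $X_i$. By \eqref{pert}, $\E|X|=\tau/k+O(\e\tau)$. By \eqref{fp} and \eqref{Z},
\begin{align*}
\tau=\E|\Pi_i-Z|&\le\E\Big|\sum_wX^{(w)}\Big|+C\tau^2\\
&\le k\,\E|X|-4\,\E\min\big((X^{(1)})^+,(X^{(2)})^-\big)+C\tau^2 .
\end{align*}
Hence the expected minimum is at most $C\e\tau$.

Put $y=24kD/\tau$. If $y>1$, then $\tau<24kD$, and the claim follows from $\tau\le C\e$. If $y\le1$, then $\E[|X|;|X|>y]\le3D/y=\tau/(8k)$. As $\E X=0$, we have $\E X^\pm\ge\tau/(4k)$, and so $\E[X^\pm;X^\pm\le y]\ge\tau/(8k)$. For $u,v\in[0,y]$ we have $\min(u,v)\ge uv/y$. Therefore $\tau^2/(64k^2y)\le C\e\tau$, which is the claim.

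{\it Step 3: a non-zero limit.} From now on $i$ is an index with $\E\,d(R_i)=D$. Combining \eqref{ent}, \eqref{Z}, Step 2, \eqref{pert2} and \eqref{psi}, we obtain
\[
\tfrac12k\la_i(1-\la_i)D\le(k\la_i-1)\,\E\psi(R_i)+C\e D .
\]
Thus $\e\,\E\psi(R_i)\ge D/C$.

Let $\rho_L$ be the image of the measure $D^{-1}(R_i-1)^+d\mathbb P$ under $s=\e\log R_i$. It is carried by $(0,1]$, because $R_i\le1/\pi_i\le e^L$. We have $\psi(r)\le2d(r)$ for $r\le1$, and $\psi(r)\le(r-1)\log r$ always. Also $r-1\le3d(r)$ for $r\ge e$, and $(r-1)\log r\le4d(r)$ for $1\le r\le e$. Consequently
\begin{equation}\label{rho}
\int s\,d\rho_L\ge\frac1C,\qquad\rho_L([\e,1])\le3,\qquad\int_{s<\e}s\,d\rho_L\le4\e .
\end{equation}
Pass to a subsequence along which $D/\e$ converges and the restrictions of $\rho_L$ to $[\e,1]$ converge weakly. Let $\rho$ be the restriction of the limit to $(0,1]$. By \eqref{rho}, $\rho$ is finite and non-zero.

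{\it Step 4: the limiting inequality.} Let $\phi$ be a smooth function on $\mathbb R$ with $\phi(0)=0$, whose derivative is non-negative and compactly supported in $(0,\infty)$. Put
\[
g(r)=(r-1)\phi(\e\log r),\qquad\phi_2(u,v)=\phi(u+v)-\phi(u)-\phi(v).
\]
At $r=y/z$ we have
\[
\partial_z[z\,g(y/z)]=-\phi(\e\log r)-\e(r-1)\phi'(\e\log r)\in[-C\e r,0].
\]
Thus $Zg(\Pi_i/Z)\le g(\Pi_i)+C\e\,\Pi_i(\log Z)^-$. By \eqref{fp} and \eqref{Z},
\begin{equation}\label{a}
\E g(R_i)\le\E g(\Pi_i)+C\e\tau^2 .
\end{equation}

Put $h_w=\log R_i^{(w)}$, so that $\E|h_w|\le3\tau$. Then
\[
\E g(\Pi_i)=\sum_{\emptyset\ne I\subset\{1,\dots,k\}}\E\Big[\prod_{w\in I}X_i^{(w)}\,\phi\Big(\e\sum_{w=1}^kh_w\Big)\Big].
\]
The terms with $|I|\ge3$ are $O(\tau^3)=O(\e\tau^2)$. In the others, deleting the $h_w$ with $w\notin I$ costs $O(\e\tau^2)$. So
\begin{equation}\label{b}
\E g(\Pi_i)=k\,\E g(R'_i)+\binom k2\E\big[X_i^{(1)}X_i^{(2)}\phi(\e h_1+\e h_2)\big]+O(\e\tau^2).
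\end{equation}

Consider the second term of \eqref{b}. By \eqref{pert}, $|\log R'_i-\log^+R_i|\le C$ and $\E|X_i-\la_i(R_i-1)|\le C\e\tau$. So in both copies we may replace $\log R'_i$ by $\log^+R_i$, and $X_i$ by $\la_i(R_i-1)$, at a cost $O(\e\tau^2)$. As $\E(R_i-1)=0$, we may then replace $\phi(u+v)$ by $\phi_2(u,v)$, which vanishes when $uv=0$. Hence the expectation in this term equals
\[
\la_i^2D^2\iint\phi_2\,d\rho_L\,d\rho_L+O(\e\tau^2).
\]

For the first term of \eqref{b}, we have $|g'(r)|\le C\e|r-1|$. So \eqref{pert2} gives $\E g(R'_i)=\E g(\tilde R_i)+O(\e^2D)$. Choose $\delta>0$ with $\phi=0$ on $(-\infty,\delta]$. Only the event $R_i\ge e^{\delta L}$ contributes, and on it $\log\tilde R_i=\log R_i-\log k+o(1)$ uniformly. Therefore
\[
\E g(R'_i)=\la_iD\int\big(\phi-\e\log k\,\phi'\big)\,d\rho_L+o(\e D).
\]

Finally, $\E g(R_i)=D\int\phi\,d\rho_L$, and $\e\tau^2=o(\e D)$ by Step 2. Insert all this into \eqref{a} and \eqref{b}, divide by $\e D\log k$, and let $L\to\infty$. Since $|\phi_2(u,v)|\le Cuv$, the interval $(0,\e)$ is negligible in the double integral by \eqref{rho}. We arrive at
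\begin{equation}\label{lim}
\int\phi'\,d\rho\le c\int\phi\,d\rho+\gamma\iint\phi_2\,d\rho\,d\rho,\qquad\gamma=\lim\frac{(k-1)D}{2k\e\log k}\in[0,\infty).
\end{equation}

{\it Step 5: conclusion.} Put $F(s)=\rho((s,1])$, $p=F(0)$ and $F_2(s)=(\rho*\rho)((s,2])$. The right side of \eqref{lim} equals $\int_0^\infty\phi'(s)\,[cF+\gamma(F_2-2pF)](s)\,ds$. As $\phi'\ge0$ is arbitrary, $\rho$ has a bounded density $f$ with
\[
f\le cF+\gamma(F_2-2pF)\qquad\text{almost everywhere}.
\]
If $\gamma=0$, then $F(1)=0$ and Gronwall's lemma give $\rho=0$, contrary to Step 3. If $\gamma>0$, then $\gamma f\le\mathcal T_c(\gamma f)$, so $c\ge\varkappa$ by Lemma \ref{lk}(i). This is again a contradiction.
\end{proof}

To deduce Theorem \ref{te}, we may assume $c>0$. Suppose there are counterexamples with $q\to\infty$. If $k\la\le1$, the measure is extremal by Lemma \ref{ltv}(i), applied to $\hat P$ when $m=1$. So $1<k\la\le\sqrt k$ for large $q$, and Lemma \ref{lsize} applies. Fix $c'\in(c,\varkappa)$.

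For type (I) we have $ka=1+O(1/\ell)$. In the non-free case \eqref{ab} then gives $x=1+O(1/\ell)$ and $kb=1-O(1/\ell)$. So Proposition \ref{pext} applies to $P$, with $c'$ and $L=\ell+O(1)$. For type (II) it applies in the same way to $\hat P$, and we use Lemma \ref{lf}(i). In both cases the measure is extremal, a contradiction. \qed

\subsection{Proof of Theorem \ref{tall}}

The conditions $\theta>\bar\theta$ and $\theta\ne\theta_c$ are needed for $2^q-1$ TISGMs to exist. If $\theta>\theta_*$, the equation $t_2(x)=t$ has a root $x>x_*$, and the corresponding measures are not extremal by (KS).

Conversely, let $\bar\theta<\theta\le\theta_*$. Then $\theta_*>\theta_2$. For $q\ge4$ this holds because $\bar\theta\ge\theta_2$, and for $q=3$ because $t_2$ increases on $[1,\infty)$. Hence $t_*:=\theta_*-1=t_2(x_*)$, and $x_*$ is the largest root of $t_2(x)=t_*$. The upper measures with $m=1$ and $m=2$ are extremal by Section 3 and Theorem \ref{t2}. The free measure is extremal for $\theta\le\theta_c$ by Lemma \ref{ltv}(i). We verify \eqref{msw} for the remaining measures.

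{\it Measures with $3\le m<q$, and the free measure for $\theta>\theta_c$.} Suppose that such a measure exists. For $q\ge4$ the equation $t_3(x)=t_*$ then has a largest root $x_3\in(1,x_*)$, and we put $M=3+(q-3)x_3^{-k}$. For $q=3$ we put $M=3$. If $3\le m<q$, then $t_3(x)\le t_m(x)\le t_*$, so $x\le x_3$. Also $M\le q$. By \eqref{ab}, every measure under consideration therefore has $a\le t_*/(t_*+M)$. So it suffices to prove
\begin{equation}\label{need}
kt_*^2<(t_*+2)(t_*+M).
\end{equation}

Put $\eta=x_*^{-k}$ and $\delta=(q-2)\eta$. Then $\eta\le(\sqrt2+1)^{-2}<0.18$, and $\delta\le2$ by Lemma \ref{lf}(ii). The definition of $x_*$ gives $kt_*^2=(t_*+2+\delta)^2$.

Let $g=M/(2+\delta)$. For $q\ge4$, \eqref{ab} gives $g=\Sigma(x_3)/\Sigma(x_*)\ge1$. Since $x^{k/2}\Sigma(x)$ is non-decreasing on $[1,\infty)$, we also have $g^2\le(x_*/x_3)^k$. Hence
\begin{equation}\label{g}
g(2+\delta)=M\ge3+(\delta-\eta)g^2 .
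\end{equation}
For $q=3$, both \eqref{g} and $g\ge1$ hold because $\delta=\eta$.

From \eqref{g} and $g^2\ge g$ we get $g\ge3/(2+\eta)$, so $g^2\ge1.89$. From \eqref{g} and the inequality of the means we get $(2+\delta)^2\ge12(\delta-0.18)$. This fails on $[1,2]$, so $\delta<1$. Therefore
\[
M\ge3+1.89(\delta-0.18)>2+2\delta+\delta^2/2 .
\]
It follows that $(t_*+2)(t_*+M)>(t_*+2+\delta)^2$, which is \eqref{need}.

{\it Inner measures.} These occur only if $q$ is odd and $\theta<\theta_c$. Let $x_0$ be the largest root of \eqref{tm} for $m_0=(q-1)/2$. For $m\le m_0$ we have $t_m(x_0)\le t$, so every inner measure has $x\le x_0$. It thus suffices to check \eqref{msw} for the upper measure with $m=m_0$.

For $q\ge7$ this was done above. Otherwise we use $a<t/(t+m_0)$ and $t<q/(k-1)$. For $q=3$, the left side of \eqref{msw} is less than $9k/((k+2)(2k+1))<1$. For $q=5$ and $k\ge3$, it is less than $25k/(2k+3)^2<1$. For $q=5$ and $k=2$ we have $x_0<3/2$, so it is less than $2\cdot\frac35\cdot\frac57<1$.

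{\it Existence of the interval.} Put $s=\sqrt k+1$. By \eqref{ab},
\[
(k-1)\,t_2(x_*)=s\big(2+(q-2)x_*^{-k}\big).
\]
If $q\le2s$, then $t_2(x_*)>t_2(1)$, so $\theta_*>\theta_c\ge\bar\theta$. If $\theta_*>\bar\theta$, then \eqref{bar} and $x_*^k\ge s^2$ give $q-1<2s+(q-2)/s$. This means $q<2\sqrt k+5+1/\sqrt k$. \qed

\subsection{Proof of Theorem \ref{tcount}}

Write $m=q(\frac12-\eta)$ and $x=e^{2y/k}$. For $0\le y\le1$, with an absolute constant in the error term,
\begin{equation}\label{exp}
\frac{t_m(x)}{\theta_c-1}=\frac{\cosh y-2\eta\sinh y}{\frac1{k-1}\sum_{j=1}^{k-1}\cosh\big((\frac{2j}k-1)y\big)}=1-2\eta y+\frac{k+1}{3k}y^2+O(y^3).
\end{equation}
If this ratio exceeds $1$, then for $\theta$ slightly above $\theta_c$ the root of \eqref{tm} in $(1,\infty)$ is smaller than $x$. The free measure is extremal for such $\theta$ by \eqref{msw}, and we count it as the set $A=\Phi$.

(a) We claim that a non-free TISGM is extremal if $y\le c_1/\log q$, where $c_1$ is a small absolute constant. In this part all constants are absolute. We have $k\la_i=1+O(y)$, $\pi_i\ge1/(2q)$ and $\nu_i=\pi_i(1+O(y/k))$. So \eqref{pert} holds with $y/k$ in place of $\e$.

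Put $\bar D=\sum_i\pi_i\E\,d(R_i)$, so that $\E U^2\le2\bar D$. Average \eqref{ent} over $\pi$ and use $\E[Z\log Z]\ge0$, \eqref{pert} and \eqref{psi}. This gives
\[
\tfrac18\bar D\le Cy\sum_i\pi_i\E\psi(R_i)+Cy\bar D\le Cy\log q\cdot\bar D ,
\]
because $\psi\le C\log q\cdot d$ on $[0,2q]$. So $\bar D=0$ if $c_1$ is small, which proves the claim.

Now take $y=c_1/\log q$. After decreasing $c_1$ if necessary, the ratio \eqref{exp} exceeds $1$ whenever $\eta\le y/10$. By Hoeffding's inequality, at most $2^qe^{-qy^2/50}$ subsets of $\Phi$ violate this condition.

(b) By \eqref{ab}, $ka=1+\frac{k-1}ky+O(y^2)$. Put
\[
y_*=\frac k{k-1}\cdot\frac{\varkappa\log k}{\log q},\qquad\eta_*=\frac{k+1}{6k}\,y_* ,
\]
and fix $\delta\in(0,1)$. By Theorems \ref{te} and \ref{tne}, for large $q$ a TISGM with $2\le m<q$ is extremal if $y\le(1-\delta)y_*$, and non-extremal if $y\ge(1+\delta)y_*$.

If $\eta\le(1-\delta)^2\eta_*$, the ratio \eqref{exp} at $y=(1-\delta)y_*$ exceeds $1$. So all these sets $A$ give extremal measures for $\theta$ slightly above $\theta_c$.

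If $\eta\ge(1+\delta)^2\eta_*$, the ratio at $y=(1+\delta)y_*$ is less than $1-1/q$. By \eqref{bar}, for every $\theta>\bar\theta$ each such set with $m\ge2$ carries an upper measure with $y>(1+\delta)y_*$. This measure is not extremal. For $\theta\le\bar\theta$, the number of all TISGMs already falls short of $2^q$ by at least $2^q/(q+1)$.

Finally, for $\eta\asymp1/\log q$, Stirling's formula gives
\[
\sum_{2\le m\le q(1/2-\eta)}\binom qm=2^qe^{-(2+o(1))\eta^2q},
\]
and adding the terms $m=0,1$ does not change this estimate. Since $2\eta_*^2=C_k/\log^2q$ and $\delta$ is arbitrary, (b) follows. \qed

\end{document}
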